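\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbA}{\mathbb A}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfn}{\mathbf n}
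\newcommand{\bfone}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Existence of diverted tokamak equilibria:\\ from prescribed coils to prescribed shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence theorems for the free-boundary Grad--Shafranov equation in the divertor configuration, where the plasma is bounded by a magnetic separatrix through an X-point. The classical existence theory concerns plasmas whose boundary flux is set by a limiter or by a Lagrange multiplier. For a diverted plasma it is a saddle value of the unknown flux function.

We first prescribe the coils and the plasma current. Near every nondegenerate null of an arbitrary coil field, there is a diverted equilibrium for each sufficiently small current and each power-law profile whose exponent exceeds an absolute constant. For large exponents we also obtain single-null equilibria near every nondegenerate point where the coil field is vertical and balances the hoop force. Their separatrices converge to the Szeg\H{o} curve. No up--down symmetry is assumed.

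We then prescribe the shape. For an arbitrary $C^1$ current profile vanishing at the edge, every fixed-boundary equilibrium whose corners have angles of the form $\pi/k$ is a limit of diverted equilibria held by finitely many distant coils. This includes single-null, double-null and snowflake configurations of any aspect ratio.

As a consequence of the first construction, we obtain steady vortex rings of the three-dimensional Euler equations which stay away from the symmetry axis and yet carry no irrotational fluid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Diverted Equilibria}

A tokamak plasma is held in place by the magnetic field of its own current and of external coils. In early devices its edge was fixed by a material obstacle, the limiter. Most present devices, as well as ITER, use a \emph{divertor} instead. The poloidal field vanishes on a circle, the \emph{X-point}, and the plasma fills the whole region enclosed by the separatrix through that circle.

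Such equilibria have been computed routinely for decades \cite{Blum,PAFH}. The mathematical theory, which starts with Temam \cite{Temam} and Berestycki--Brezis \cite{BB}, addresses a different situation. In those works the flux on the plasma boundary is a multiplier for the total current, and in the work of Blum, Gallou\"et and Simon \cite{BGS} it is determined by a limiter. Neither condition places a critical point on the free boundary. We are not aware of an existence theorem for the divertor problem, and the purpose of this paper is to provide one in both of its standard forms: with the coils prescribed, and with the shape prescribed.

To state the problem, let $\Pi=\{x=(r,z):r>0\}$ be the meridional half-plane, and identify $\bbR^2$ with $\mathbb C$ when convenient. The poloidal flux $\psi$ and the toroidal current density $j$ are related by
\[
\calL\psi:=-\dv\big(r^{-1}\nabla\psi\big)=j .
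\]
The flux generated by a compactly supported current is
\begin{equation}\label{eq:green}
\calG[j](x)=\int_\Pi G(x,x')j(x')\dd x',\qquad
G(x,x')=\frac{rr'}{2\pi}\int_0^\pi\frac{\cos\vartheta\dd\vartheta}{\sqrt{r^2+r'^2-2rr'\cos\vartheta+(z-z')^2}} .
\end{equation}
A \emph{coil flux} is a solution of $\calL\psi_c=0$ in an open subset of $\Pi$. The main example is the flux $\sum_l I_lG(\cdot,c_l)$ of finitely many circular coils. A \emph{profile} is a function $f\in C^1((0,\infty)\times[0,\infty))$ with $f(r,0)=0$. Magnetohydrostatic force balance corresponds to profiles $f(r,t)=rf_1(t)+r^{-1}f_2(t)$, where $f_1$ and $f_2$ describe the pressure and the toroidal field.

\begin{definition}\label{def:diverted}
Let $\psi_c$ be a coil flux and $f$ a profile. A \emph{diverted equilibrium} consists of a function $\psi$, a constant $\psi_b$ and a Jordan domain $\Omega$, compactly contained in the domain of $\psi_c$, with the following properties:
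\begin{itemize}[itemsep=0.6em,topsep=0.6em]
\item[(i)] \textbf{Grad--Shafranov equation.} We have
\begin{equation}\label{eq:GS}
\psi=\psi_c+\calG[j],\qquad j=f(r,\psi-\psi_b)\,\bfone_\Omega .
\end{equation}
\item[(ii)] \textbf{Free boundary.} The set $\Omega$ is a connected component of $\{\psi>\psi_b\}$.
\item[(iii)] \textbf{X-point.} There are $x_*\in\partial\Omega$, an integer $k\ge2$ and $a\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{eq:xpoint}
\psi(x)-\psi_b=\Im\big(a(x-x_*)^k\big)+o(|x-x_*|^k)\quad\text{as }x\to x_* .
\end{equation}
\end{itemize}
We call $x_*$ an X-point of order $k$, and $I=\int_\Omega j\dd x$ the plasma current.
\end{definition}

An ordinary X-point has order two. Order three is the snowflake divertor proposed by Ryutov \cite{Ryutov}.

\subsection{Main Results}

In the \emph{forward problem}, the coil flux, the plasma current and the form of the profile are given. We consider
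\begin{equation}\label{eq:power}
f(r,t)=\lambda\,w(r)\,t^p,
\end{equation}
where $w$ is a given smooth positive function and the constant $\lambda>0$ is adjusted to the plasma current. With $w=\beta r/R_0+(1-\beta)R_0/r$, $0\le\beta\le1$, this is the usual profile $j\propto w(r)(1-\psi_N)^p$ in the normalized flux $\psi_N$. For $m=1,2$, set
\[
S_m=\big\{y\in\mathbb C:\ |y|<1,\ |y^me^{1-y^m}|<1\big\}.
\]
The boundary of $S_1$ is the Szeg\H{o} curve \cite{Szego}.

\begin{theorem}[Prescribed coils]\label{thm:coils}
Let $\psi_c$ be a coil flux defined near $x_0=(r_0,z_0)\in\Pi$, and assume that $\det D^2\psi_c(x_0)\ne0$.
\begin{itemize}[itemsep=0.6em,topsep=0.6em]
\item[(i)] \textbf{Vertical field.} Suppose that $\nabla\psi_c(x_0)=(-\kappa,0)$ with $\kappa>0$. There is $p_1=p_1(\psi_c,x_0,w)$ such that, whenever
\[
p\ge p_1\quad\text{and}\quad |(p+1)I-16\pi\kappa|\le 1/p_1,
\]
there is a diverted equilibrium with profile \eqref{eq:power} and plasma current $I$. Its boundary has exactly one X-point, of order two. As $p\to\infty$ and $pI\to16\pi\kappa$, the plasma shrinks to $x_0$, and $(8r_0/p)^{-1}\partial\Omega$ converges to $\partial S_1$ up to rigid motions.

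\item[(ii)] \textbf{Field null.} There is an absolute constant $p_0$ with the following property. If $\nabla\psi_c(x_0)=0$ and $p\ge p_0$, then for every sufficiently small $I>0$ there is a diverted equilibrium with profile \eqref{eq:power} and plasma current $I$. Its boundary has one or two X-points, of order two. As $p\to\infty$ and $p^2I\to0$, the plasma shrinks to $x_0$, and $\partial\Omega$ converges to $\partial S_2$ up to similarities.
\end{itemize}
\end{theorem}

Convergence of curves is meant in the Hausdorff distance. In the \emph{inverse problem}, a cross-section is given and the coil currents are to be found. Here we need no restriction on the aspect ratio or on the profile.

\begin{theorem}[Prescribed shape]\label{thm:shape}
Let $\Omega_0\Subset\Pi$ be a piecewise smooth Jordan domain with corners $x_1,\dots,x_N$, $N\ge1$, whose interior angles are $\pi/k_1,\dots,\pi/k_N$ for some integers $k_i\ge2$. Let $f$ be a profile, and let $\Psi_0\in H^1_0(\Omega_0)\cap C(\overline{\Omega_0})$ satisfy
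\begin{equation}\label{eq:fixed}
\calL\Psi_0=f(r,\Psi_0),\qquad \Psi_0>0\quad\text{in }\Omega_0 .
\end{equation}
Let $\calC\Subset\Pi\setminus\overline{\Omega_0}$ be any open disc. Then for every $\varepsilon>0$ there are finitely many coils $c_l\in\calC$, currents $I_l\in\bbR$, and a diverted equilibrium with coil flux $\sum_lI_lG(\cdot,c_l)$ and the same profile $f$, such that the following holds.
\begin{itemize}[itemsep=0.6em,topsep=0.6em]
\item[(i)] \textbf{X-points.} The critical points of $\psi$ on $\partial\Omega$ are exactly $x_1,\dots,x_N$, and $x_i$ is an X-point of order $k_i$.
\item[(ii)] \textbf{Approximation.} The Hausdorff distance between $\partial\Omega$ and $\partial\Omega_0$ is less than $\varepsilon$, and $\|\psi-\psi_b-\Psi_0\|_{C^1(\overline{\Omega_0})}<\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}[The angles]
A solution of \eqref{eq:GS} satisfies $|\calL\psi|\le C|\psi-\psi_b|$ near $\overline\Omega$. By the theorem of Hartman and Wintner \cite{HW}, every critical point on $\partial\Omega$ therefore has the form \eqref{eq:xpoint}. Thus $\pi/k$ are the only angles which a diverted plasma can have at an X-point, and Theorem~\ref{thm:shape} shows that all of them occur, in any combination.
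\end{remark}

\begin{remark}[The shapes]
For $f=w(r)t^p$ with any $p>1$, problem \eqref{eq:fixed} has a solution in every such domain $\Omega_0$, obtained by minimizing the Sobolev quotient. For these profiles, every smooth Jordan curve in $\Pi$ is consequently a limit of separatrices of single-null equilibria.
\end{remark}

\subsection{The Hydrodynamic Analogy}

If $w(r)=r$ and $\psi_c=-Wr^2/2$, then \eqref{eq:GS}--\eqref{eq:power} describe an axisymmetric vortex ring without swirl which moves with speed $W$ through an ideal fluid. In the moving frame, the velocity is $r^{-1}(-\partial_z\psi,\partial_r\psi)$ and the azimuthal vorticity is $j$.

The irrotational fluid which travels with a vortex is called its \emph{atmosphere}. Choi, Jeong and Sim \cite{CJSatm} showed, under natural assumptions, that a planar dipole has an empty atmosphere if and only if it touches its symmetry axis. The corresponding statement for rings is false.

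\begin{theorem}[Vortex rings without atmosphere]\label{thm:ring}
Let $W>0$. For all sufficiently large $p$, there is a diverted equilibrium with $\psi_c=-Wr^2/2$ and $f=\lambda rt^p$ which has no stagnation point and no closed streamline in $\Pi\setminus\overline\Omega$.
\end{theorem}

The core of this ring is a solid torus at positive distance from the axis, with a right-angled ridge along its inner equator.

\subsection{Key Ideas}

We outline the three points on which the proofs rest.

\medskip
\noindent\textbf{A fixed point with two caps.}
The natural iteration computes the flux from the current, finds the separatrix, and recomputes the current. For a general current there may be no separatrix, and the plasma region need not vary continuously. We therefore cap the current density by a very large constant in a small disc and by a very small constant outside it. All admissible currents then produce the same separatrix topology, and Schauder's theorem applies. The center of the disc is one of the unknowns.

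\medskip
\noindent\textbf{Removal of the caps by force balance.}
At a fixed point, the rim of the disc acts as a wall which can only push inward. A Pohozaev identity shows that, as $p\to\infty$, the current concentrates on finitely many filaments. Parallel currents attract, so there is just one. The rule for updating the center prevents this filament from leaning on the wall, and then neither cap is active. This argument needs no approximate solution and no linearization.

\medskip
\noindent\textbf{Pinning the nulls.}
A null of order $k\ge3$ splits under a generic perturbation. For Theorem~\ref{thm:shape} we thus work with currents whose flux is constant to the required order at the corners. This imposes finitely many conditions, and the linearized equation may have a cokernel as well. Unique continuation shows that finitely many coils compensate for both. We start from an exact solution in which external currents touch the plasma. Deleting them from a collar of relative width $\tau$ moves the separatrix by only $O(\tau^{13/12})$, so a vacuum gap opens. Runge approximation then transfers the remaining currents to $\calC$.

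\subsection{Related Topics}

We indicate the closest earlier work and the origin of the tools used below.

\medskip
\noindent\textbf{Equilibria with X-points.}
Explicit interior solutions with X-points are well known, for example those of Cerfon and Freidberg \cite{CF}. They solve a fixed-boundary problem and do not provide a vacuum field. Xu and Fitzpatrick \cite{XF} matched Solov'ev's solution numerically to such a field. Pentland, Amorisco, Farrell and Ham \cite{PAFH} found several numerical solutions of the forward problem for an existing device. The relation between $I$ and $\kappa$ in Theorem~\ref{thm:coils}(i) is the leading term of Shafranov's formula for the vertical field \cite{Shafranov}.

\medskip
\noindent\textbf{The coil problem.}
Constantin, Drivas and Ginsberg \cite{CDG} constructed external current sheets which support free-boundary equilibria of prescribed shape. Their extension of the field into the vacuum uses analyticity of the plasma boundary. Theorem~\ref{thm:shape} treats boundaries with corners and profiles of class $C^1$, with finitely many coils, at the price of an arbitrarily small change of shape.

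\medskip
\noindent\textbf{Concentrated solutions.}
Thin vortex rings were constructed by Fraenkel \cite{Fraenkel} and, among others, in \cite{dVVS,CWWZ}. Their cores are asymptotically circular and lie well inside the region of closed streamlines, whose toroidal form was described by Hicks \cite{Hicks}. Confining the vorticity and proving afterwards that the constraint is inactive is a device from the variational method of Turkington \cite{Turkington}. Large exponents as a concentration mechanism go back to Ren and Wei \cite{RW}; see also \cite{EMP}. Our reduction to finitely many atoms is in the spirit of Brezis and Merle \cite{BM}, and we symmetrize the interaction as in Delort \cite{Delort}.

\medskip
\noindent\textbf{Vortices bounded by a separatrix.}
Hill's vortex and the Sadovskii patch \cite{CJS,HT} also fill their separatrices. Their stagnation points lie on the symmetry axis, so the value of the stream function there is known in advance. In Theorems~\ref{thm:coils} and~\ref{thm:ring}, both the position of the saddle and its level are unknown.

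\subsection{Open Problems}

Our results have the following limitations.

\medskip
\noindent\textbf{Broad profiles with prescribed coils.}
Theorem~\ref{thm:coils} requires a large exponent, for which we have no explicit value, and it produces thin plasmas. It does not cover, for instance, $p=1$. Theorem~\ref{thm:shape} has no such restriction, but it gives no bound on the number of coils or on their currents.

\medskip
\noindent\textbf{Edge currents.}
If $f(r,0)>0$, the current jumps across the separatrix and $\psi$ is not $C^2$ at the X-point. Both of our proofs use $f(r,0)=0$.

\medskip
\noindent\textbf{Finer properties.}
We do not address uniqueness, stability, or the number of magnetic axes.

\subsection{Organization of the Paper}

Section~\ref{sec:fixed} sets up a truncated fixed point problem, and Section~\ref{sec:properties} shows that the truncation is inactive. Section~\ref{sec:perturb}, which is independent of these two, develops the perturbation theory at a domain with corners. The three theorems are proved in Section~\ref{sec:main}.

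Throughout, $B_s(y)$ is the open disc of radius $s$ about $y$, and $B_s=B_s(0)$. We use the following classical facts about \eqref{eq:green}. The kernel $G$ is symmetric and strictly decreasing in $|z-z'|$, and $\calG[\calL\varphi]=\varphi$ for compactly supported $\varphi$. Moreover,
\begin{equation}\label{eq:structure}
G(x,x')=\calA(x,x')\log\frac1{|x-x'|}+\calB(x,x'),\qquad \calA(x,x)=\frac r{2\pi},
\end{equation}
with $\calA$ and $\calB$ smooth and symmetric on $\Pi\times\Pi$. Indeed, $2\pi G=\sqrt{rr'}\,Q_{1/2}(t)$ with $t=1+|x-x'|^2/(2rr')$, and the combination $Q_{1/2}(t)+\frac12P_{1/2}(t)\log(t-1)$ of Legendre functions is analytic on $[1,\infty)$.

\section{Fixed Point Problem}\label{sec:fixed}

We formulate a rescaled problem which covers both parts of Theorem~\ref{thm:coils}, define its separatrix, and solve a truncated version of it.

\subsection{The Rescaled Equation}

Fix $m\in\{1,2\}$ and a sequence $p=p_n\to\infty$. The index $n$ is usually suppressed. For each $n$, and each $\xi$ in a fixed closed disc about the origin, suppose that we are given functions $A,R$ on $\overline{B_2}\times\overline{B_2}$ and $v,w$ on $\overline{B_2}$. They are smooth jointly with $\xi$, and $A$ is symmetric. For a bounded function $\omega$ on $B_2$, set
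\begin{equation}\label{eq:u}
u[\omega,\xi](y)=\int_{B_2}\Big(A(y,y')\log\frac1{|y-y'|}+R(y,y')\Big)\omega(y')\dd y'+v(y).
\end{equation}
We make three assumptions, in which the limits are taken as $n\to\infty$, uniformly in $\xi$.
\begin{itemize}[itemsep=0.4em,topsep=0.5em,leftmargin=3em]
\item[(H1)] $A\to1$ and $R\to0$ in $C^3$, and $w\to1$ in $C^1$. Moreover, $(p+1)\nabla_yA\to4\bfa$ uniformly, for a constant vector $\bfa$ with $|\bfa|\le1$.
\item[(H2)] $v\to v_\xi$ in $C^2$, where $v_\xi(y)$ is smooth in $(y,\xi)$ and $v_0(y)=\Re y^m/m$.
\item[(H3)] The force $\bfb(y,\xi)=\nabla v_\xi(y)+\bfa$ satisfies $\bfb(0,0)=0$, and the matrix $H=\partial_\xi\bfb(0,0)$ is invertible.
\end{itemize}
The vector $\bfa$ will represent the hoop force.

\subsection{The Separatrix}

The limiting flux of a filament at the origin is
\[
u_m(y)=-\log|y|+\Re y^m/m,
\]
and $S_m=\{u_m>1/m\}\cap B_1$. Let $\bbA=\{1/20\le|y|\le3/2\}$, and for $\eta_0>0$ define
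\[
\calU=\big\{u\in C^1(\overline{B_2})\cap C^2(\bbA):\ \|u-u_m\|_{C^2(\bbA)}\le\eta_0,\ \ u\ge2\text{ on }\overline{B_{1/10}}\big\}.
\]

\begin{lemma}\label{lem:separatrix}
If $\eta_0$ is a sufficiently small absolute constant, then one can assign to each $u\in\calU$ a level $\ell(u)\in(0,3/2)$ and a Jordan domain $\Omega(u)$, with $\overline{B_{1/10}}\subset\Omega(u)\subset B_{5/4}$, such that the following holds.
\begin{itemize}
\item[(i)] $\Omega(u)$ is a component of $\{u>\ell(u)\}$. Its boundary contains at least one and at most $m$ critical points of $u$, and these are nondegenerate saddles.
\item[(ii)] The function $\Psi(u)=(u-\ell(u))\bfone_{\Omega(u)}$ is Lipschitz, and $\Psi:\calU\to C(\overline{B_2})$ is continuous.
\item[(iii)] $\partial\Omega(u)\to\partial S_m$ as $u\to u_m$ in $C^2(\bbA)$.
\end{itemize}
\end{lemma}

\begin{proof}
The critical points of $u_m$ are the $m$-th roots of unity $q$. Near each of them,
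\[
u_m(y)=\frac1m+\frac m2\Re(y-q)^2+O(|y-q|^3).
\]
Hence $u$ has exactly $m$ critical points in $\bbA$. They are nondegenerate saddles and depend continuously on $u$. Let $\ell(u)$ be the largest of their critical values, and let $\Phi$ be the complex affine map close to the identity which sends the roots $q$ to these points. For $m=1$ we take $\Phi$ to be a translation. On $\{1/15\le|y|\le1\}$, the function $\tilde u=u\circ\Phi$ is $O(\eta_0)$-close to $u_m$ in $C^2$ and has the same critical points. Also, $\tilde u\ge2>\ell(u)$ on $\overline{B_{1/15}}$.

The restriction of $u_m$ to the unit circle has nondegenerate maxima at the points $q$. Thus $\tilde u\le\ell(u)$ on this circle, with equality at some of these points and nowhere else. We claim that
\begin{equation}\label{eq:radial}
y\cdot\nabla\tilde u(y)<0\qquad\text{if }\ 1/15\le|y|\le1,\quad y^m\ne1,\quad \tilde u(y)\ge\ell(u).
\end{equation}
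Away from the roots, this follows from $y\cdot\nabla u_m=\Re y^m-1$. Near a root $q$, the points in question lie in the cone $(q-y)\cdot q\ge|y-q|/2$, where
\[
y\cdot\nabla\tilde u=m(y-q)\cdot q+O\big(\eta_0|y-q|+|y-q|^2\big)<0 .
\]

By \eqref{eq:radial}, the function $\tilde u-\ell(u)$ has exactly one zero on each radius of $\overline{B_1}$. For a radius ending at a saddle of level $\ell(u)$, we use here that $\tilde u>\ell(u)$ just before the endpoint. Being unique, the zero depends continuously on the angle and on $u$. We set $\Omega(u)=\{u>\ell(u)\}\cap\Phi(B_1)$. This is a Jordan domain, star-shaped about $\Phi(0)$, and $\Psi(u)=(u-\ell(u))_+\bfone_{\Phi(B_1)}$. All assertions follow.
\end{proof}

\subsection{The Truncated Problem}

By (H2) and (H3), we can fix a small $\rho>0$ such that $\|v_\xi-v_0\|_{C^2}\le\min\{\eta_0/4,1/100\}$ for $|\xi|\le\rho$, and
\begin{equation}\label{eq:rho}
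\bfb(0,\xi)\cdot H\xi>0\qquad\text{for }0<|\xi|\le\rho .
\end{equation}
We then fix $\delta\in(0,1/200)$ so small that
\begin{equation}\label{eq:delta}
\bfb(y,\xi)\cdot H\xi>0\qquad\text{for }|y|\le\delta,\ |\xi|=\rho .
\end{equation}
The number $\delta$ will also be required to be smaller than some absolute constants. In this section and the next, $c$ and $C$ are positive absolute constants, $o(1)$ refers to $n\to\infty$ with $\delta$ fixed, and $n$ is large.

Let $M=e^{p^3}$ and $\eta=2^{-p}$. Let $\calK$ be the set of nonnegative functions $\omega$ on $B_2$ such that
\[
\int_{B_2}\omega\dd y=1,\qquad \omega\le M\ \text{ in }B_\delta,\qquad \omega\le\eta\ \text{ in }B_2\setminus B_\delta,\qquad |\nabla\omega|\le\sqrt\eta\ \text{ in }B_2\setminus\overline{B_{1/40}} .
\]
This set is nonempty, convex and weakly compact in $L^2(B_2)$. For $(\omega,\xi)\in\calK\times\overline{B_\rho}$, standard estimates for the logarithmic potential show that $u=u[\omega,\xi]$ satisfies
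\[
\|u-u_m\|_{C^2(\bbA)}\le C\delta+\frac{\eta_0}4+o(1),\qquad
u\ge\log\frac1{0.1+\delta}-0.11-o(1)\quad\text{on }\overline{B_{1/10}},
\]
and $|\nabla u|\le C$ for $|y|\ge1/40$. In particular $u\in\calU$. With $\Psi=\Psi(u)$, we define
\begin{equation}\label{eq:T}
\calT(\omega,\xi)=
\begin{cases}
\min\{\lambda w\Psi^p,\,M\}&\text{in }B_\delta,\\[2pt]
\min\{\lambda w\Psi^p,\,\eta\min(\Psi,1)^p\}&\text{in }B_2\setminus B_\delta,
\end{cases}
\end{equation}
where $\lambda>0$ is chosen so that the integral equals one. Since $\Psi\ge1/2$ on $B_\delta$, this integral increases continuously and strictly with $\lambda$ at least until it reaches $M|B_\delta|>1$. Hence $\lambda$ exists and is unique.

\begin{proposition}\label{prop:fixed}
There are $(\omega,\xi)\in\calK\times\overline{B_\rho}$ and $s\ge0$ such that
\begin{equation}\label{eq:fp}
\omega=\calT(\omega,\xi),\qquad \bar y:=\int_{B_2}y\,\omega\dd y=-sH\xi,\qquad s=0\ \text{ if }|\xi|<\rho .
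\end{equation}
\end{proposition}

\begin{proof}
For $|y|>1/40$, both alternatives in the second line of \eqref{eq:T} give $|\nabla\calT|\le Cp\eta\le\sqrt\eta$. For the first alternative, we use that $\calT\le\eta$ and $\calT\le\eta\Psi$. Thus $\calT(\omega,\xi)\in\calK$.

For fixed $n$, the functions $u[\omega,\xi]$ form a bounded set in $C^{1,1/2}(\overline{B_2})\cap C^{2,1/2}(\bbA)$. Therefore $(\omega,\xi)\mapsto u$ is continuous from the weak topology into $\calU$. By Lemma~\ref{lem:separatrix}(ii) and the uniqueness of $\lambda$, the map $\calT$ is continuous.

Let $P$ be the nearest-point projection onto $\overline{B_\rho}$. By the Schauder--Tychonoff theorem, the map
\[
(\omega,\xi)\mapsto\big(\calT(\omega,\xi),\,P(\xi-H^{-1}\bar y)\big)
\]
has a fixed point. At this point, $-H^{-1}\bar y$ lies in the normal cone of $\overline{B_\rho}$ at $\xi$, which is \eqref{eq:fp}.
\end{proof}

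\section{Properties of Fixed Points}\label{sec:properties}

Let $(\omega,\xi)=(\omega_n,\xi_n)$ be given by Proposition~\ref{prop:fixed}, and let $u$, $\Psi$ and $\lambda$ be the associated quantities. We show that $\omega$ concentrates at the origin and that both caps in \eqref{eq:T} can be omitted.

\subsection{Pointwise Estimates}

Let $\mu=\sup_{B_\delta}\omega$, so that $1\le\mu\le M$ and $\omega\le\mu$ everywhere. We write $\omega(E)=\int_E\omega\dd y$. Splitting the integrals at distances $\mu^{-1/2}$ and $\sigma$ from $y$, we obtain
\begin{equation}\label{eq:potential}
|\nabla u(y)|\le C\sqrt\mu,\qquad \Psi(y)\le C\,\omega(B_\sigma(y))\log\mu+C\log\frac4\sigma
\end{equation}
for all $y\in\overline{B_2}$ and $0<\sigma\le1$.

\begin{lemma}\label{lem:pointwise}
We have $\omega=\lambda w\Psi^p$ in $B_\delta$. If $D$ is the value of $\Psi$ at a maximum point of $\lambda w\Psi^p$ in $\overline{B_\delta}$, then
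\begin{equation}\label{eq:D}
\Psi\le2D\le Cp\quad\text{in }B_\delta,\qquad \log\mu\le Cp^2/D .
\end{equation}
\end{lemma}

\begin{proof}
Since $M|B_\delta|>1$, the continuous function $\lambda w\Psi^p$ is less than $M$ somewhere in $B_\delta$. Whether or not it reaches $M$, there is therefore a point $y_0\in\overline{B_\delta}$ with $\lambda w(y_0)\Psi(y_0)^p=\mu$. Take any such point and put $D=\Psi(y_0)$. Then $1/2\le D\le C\sqrt\mu$ by \eqref{eq:potential}.

Let $\sigma=c_0D/(p\sqrt\mu)$, so that $\sigma\le C/p<\delta$. If the absolute constant $c_0$ is small, the gradient bound gives $\Psi\ge(1-1/p)D$ on $B_\sigma(y_0)$. Hence $\omega\ge\mu/8$ on $B_\sigma(y_0)\cap B_\delta$. This set contains a disc of radius $\sigma/2$, and so
\[
1\ge\omega(B_\sigma(y_0))\ge cD^2/p^2 .
\]
Thus $D\le Cp$ and $\sigma\le C/\sqrt\mu$. The kernel in \eqref{eq:u} is bounded below, whence
\[
D\ge\tfrac12\,\omega(B_\sigma(y_0))\log\frac1\sigma-C\ge c\,\frac{D^2}{p^2}\log\mu-C .
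\]
As $D\ge1/2$, this gives $\log\mu\le Cp^2/D<p^3$. So $\mu<M$, the inner cap is inactive, and the admissible points $y_0$ are the maximum points of $\lambda w\Psi^p$. Finally, $\Psi\le2D$ in $B_\delta$ because $w\to1$.
\end{proof}

\subsection{The Force Identity}

On $\overline{B_\delta}$ we introduce
\[
F=\frac{\lambda w\Psi^{p+1}}{p+1},\qquad E=\int_{B_\delta}F\dd y .
\]
By \eqref{eq:D}, we have $E\le2D/(p+1)\le C$.

\begin{lemma}\label{lem:force}
Fix $V\in C^1(\overline{B_2};\bbR^2)$ and let $K_V(y,y')=(V(y)-V(y'))\cdot(y-y')/|y-y'|^2$. Then
\begin{equation}\label{eq:force}
\int_{\partial B_\delta}F\,V\cdot\bfn-\int_{B_\delta}F\dv V
=-\frac12\iint K_V\,\omega(y)\omega(y')+\int\omega\,V\cdot\nabla v_\xi+h(V)+o(1),
\end{equation}
where $\bfn$ is the outer normal and $|h(V)|\le C\int|V|\,\omega$. If $V$ is constant, then $h(V)=4E\,\bfa\cdot V+o(1)$.
\end{lemma}

\begin{proof}
In $B_\delta$ we have $\omega\nabla u=\nabla F-F\nabla\log w$. By (H1), the left side of \eqref{eq:force} is therefore $\int_{B_\delta}\omega\,V\cdot\nabla u+o(1)$. We insert \eqref{eq:u} and consider the resulting terms in turn.

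When the derivative falls on the logarithm, we restrict $y'$ to $B_\delta$, with an error $O(\eta)$, and symmetrize in $(y,y')$. Since $K_V$ is bounded, $A$ is symmetric and $A\to1$, this gives the first term on the right. The function $v$ gives the second term, and $R$ contributes $o(1)$. What remains is
\[
h(V)=\int_{B_\delta}\int_{B_2}V(y)\cdot\nabla_yA(y,y')\log\frac1{|y-y'|}\,\omega(y')\omega(y)\dd y'\dd y .
\]
By \eqref{eq:u} and \eqref{eq:D}, uniformly for $y\in B_\delta$,
\[
\int\big|\log|y-y'|\big|\,\omega(y')\dd y'\le Cp,\qquad \int\log\frac1{|y-y'|}\,\omega(y')\dd y'=\Psi(y)+o(p).
\]
Both assertions about $h(V)$ now follow from $(p+1)\nabla_yA\to4\bfa$ and $F=\omega\Psi/(p+1)$.
\end{proof}

The choice $V(y)=y$ gives
\[
\delta\int_{\partial B_\delta}F-2E=-\frac12+O(\delta)+o(1),
\]
with an absolute constant in $O(\delta)$. For small $\delta$ we conclude that
\begin{equation}\label{eq:E}
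E\ge\frac18,\qquad\int_{\partial B_\delta}F\le\frac C\delta .
\end{equation}
In particular $D\ge p/16$, and then $\log\mu\le Cp$ by \eqref{eq:D}. We combine this with $\lambda w\le2\mu D^{-p}$ and with \eqref{eq:potential}. There are thus absolute constants $C_1,C_2\ge1$ such that, on $\overline{B_2}$ and for $0<\sigma\le1$,
\begin{equation}\label{eq:lambda}
\lambda w\le\Big(\frac{C_1}p\Big)^p,\qquad \Psi(y)\le C_2\,p\,\omega(B_\sigma(y))+C\log\frac4\sigma .
\end{equation}

\subsection{Concentration at One Point}

Any subsequence has a further subsequence along which $\xi_n\to\xi_*$ and $\omega_n$ converges weakly to a probability measure $\omega_*$ on $\overline{B_\delta}$. We work along such a subsequence.

\begin{lemma}\label{lem:atom}
The measure $\omega_*$ is the Dirac mass at a point $y_*$. On every compact subset of $\overline{B_2}\setminus\{y_*\}$, we have for large $n$
\begin{equation}\label{eq:small}
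\lambda w\max(\Psi,1)^p\le\eta .
\end{equation}
Moreover, $\bfb(y_*,\xi_*)=ty_*$ for some $t\ge0$.
\end{lemma}

\begin{proof}
Let $\gamma_0=1/(4C_1C_2)$, and let $\Sigma$ be the finite set of atoms of $\omega_*$ with mass at least $\gamma_0$. If $y\notin\Sigma$, there is $\sigma>0$ such that $\omega(B_{2\sigma}(y))\le\gamma_0$ for large $n$. By \eqref{eq:lambda}, we then have $\max(\Psi,1)\le p/(2C_1)$ on $B_\sigma(y)$. Hence \eqref{eq:small} holds on compact sets disjoint from $\Sigma$, and on those sets $\omega$ and $F$ tend to zero uniformly. Consequently
\[
\omega_*=\sum_{i=1}^{L}\gamma_i\delta_{y_i},\qquad\gamma_i\ge\gamma_0,\qquad\Sigma=\{y_1,\dots,y_L\}.
\]

Suppose that $L\ge2$, and label the atoms so that $|y_1|$ is maximal. Then
\[
y_1\cdot(y_1-y_i)\ge\tfrac12|y_1-y_i|^2\qquad\text{for all }i .
\]
We apply \eqref{eq:force} to $V=\chi y_1$, where $0\le\chi\le1$ is a cutoff function equal to one near $y_1$. We take its support so small that it avoids the other atoms and that $V\cdot\bfn\ge0$ on $\partial B_\delta$. Since $\dv V=0$ near $\Sigma$, the left side of \eqref{eq:force} is at least $o(1)$. The kernel $K_V$ is bounded, and it is continuous near $\Sigma\times\Sigma$. Passing to the limit, we find
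\[
0\le-\gamma_1\sum_{i\ge2}\gamma_i\frac{y_1\cdot(y_1-y_i)}{|y_1-y_i|^2}+C\delta\gamma_1\le\gamma_1\Big(C\delta-\frac{\gamma_0}2\Big).
\]
This is impossible if $\delta$ is smaller than an absolute constant. Hence $L=1$, and we write $y_*=y_1$.

By \eqref{eq:E}, the measures defined by $F$ on $\partial B_\delta$ are bounded, and they tend to zero away from $y_*$. Taking $V=y-y_*$ in \eqref{eq:force} therefore gives $E\to1/4$. Taking constant fields $V$, we then get
\[
\int_{\partial B_\delta}F\,\bfn\longrightarrow\nabla v_{\xi_*}(y_*)+\bfa=\bfb(y_*,\xi_*).
\]
The limit of the left side is zero if $|y_*|<\delta$, and is a nonnegative multiple of $y_*$ if $|y_*|=\delta$.
\end{proof}

\subsection{Removal of the Truncation}

\begin{theorem}\label{thm:rescaled}
Assume \textup{(H1)--(H3)}. For all large $n$, the fixed point of Proposition~\ref{prop:fixed} satisfies
\begin{equation}\label{eq:solution}
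\omega=\lambda w\,(u-\ell(u))^p\,\bfone_{\Omega(u)},\qquad u=u[\omega,\xi]\in\calU,\qquad\int_{B_2}\omega\dd y=1 .
\end{equation}
Moreover, $\xi_n\to0$ and $\partial\Omega(u_n)\to\partial S_m$.
\end{theorem}

\begin{proof}
It suffices to prove this along subsequences as above. Note that $\bar y_n\to y_*$. If $|\xi_n|=\rho$ for infinitely many $n$, then \eqref{eq:fp} gives $y_*=-s_*H\xi_*$ with $s_*\ge0$ and $|\xi_*|=\rho$. By Lemma~\ref{lem:atom},
\[
\bfb(y_*,\xi_*)\cdot H\xi_*=-ts_*|H\xi_*|^2\le0,
\]
which contradicts \eqref{eq:delta}. Hence $|\xi_n|<\rho$ and $\bar y_n=0$ for large $n$, and so $y_*=0$.

Now \eqref{eq:small} holds on $\overline{B_2}\setminus B_\delta$. It implies $\lambda w\Psi^p\le\eta\min(\Psi,1)^p$ there, so the outer cap is inactive. Together with Lemma~\ref{lem:pointwise}, this proves \eqref{eq:solution}.

Lemma~\ref{lem:atom} also gives $\bfb(0,\xi_*)=0$, and thus $\xi_*=0$ by \eqref{eq:rho}. Since $\omega_n\in\calK$ converges weakly to $\delta_0$, it follows that $u_n\to u_m$ in $C^2(\bbA)$. We conclude by Lemma~\ref{lem:separatrix}(iii).
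\end{proof}

\section{Perturbation of Fixed-Boundary Equilibria}\label{sec:perturb}

We now assume the hypotheses of Theorem~\ref{thm:shape}. We extend $\Psi_0$ at the cost of an external current touching the plasma, and show that any small change of that current can be compensated by coils in $\calC$.

Fix a bounded smooth domain $U\Subset\Pi$ containing $\overline{\Omega_0}\cup\overline\calC$, and set
\[
\alpha=\frac34,\qquad d(x)=\min_i|x-x_i|,\qquad\Lambda(x)=\prod_i|x-x_i|^{k_i}.
\]
Let $\calX\subset L^3(U)$ and $\calY\subset C^1(\overline U)$ be the Banach spaces defined by the norms
\[
\|g\|_\calX=\|g\,d/\Lambda\|_{L^3(U)},\qquad\|\varphi\|_\calY=\sup_U\big(|\varphi|+d\,|\nabla\varphi|\big)/\Lambda .
\]
For small $\tau>0$, we use the compact sets
\[
N_\tau=\{x:\dist(x,\Omega_0)\le\tau d(x)\},
\]
which consist of $\overline{\Omega_0}$ and a collar pinched at the corners. From now on, constants may depend on the data of Theorem~\ref{thm:shape}.

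\subsection{Extension across the Boundary}

\begin{lemma}\label{lem:extension}
The function $\Psi_0$ has an extension $\widetilde\Psi\in C_c^2(U)$ such that, for some $a_i\ne0$,
\begin{equation}\label{eq:corner}
\big|\nabla^l\big(\widetilde\Psi-\Im(a_i(x-x_i)^{k_i})\big)\big|\le Cd^{\,k_i+\alpha-l}\quad\text{near }x_i,\qquad l=0,1,2 .
\end{equation}
The external current $h_0=\calL\widetilde\Psi-f(r,\Psi_0)\bfone_{\Omega_0}$ belongs to $\calX$, and for small $\tau$
\begin{equation}\label{eq:collar}
\|h_0\bfone_{N_\tau}\|_\calX\le C\tau^{13/12}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_0$ solves a linear equation $\calL\Psi_0=q\Psi_0$ with $q$ bounded. It is of class $C^{2,\alpha}$ up to the boundary, away from the corners.

At a corner of angle $\pi/k$, take polar coordinates $(d,\theta)$ in which the tangent sector is $0<\theta<\pi/k$. Since $k+\alpha$ is not a multiple of $k$, we can solve $b''+(k+\alpha)^2b=-1$ with $b(0)=b(\pi/k)=1$. For small $d$, the functions
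\[
\phi_\pm=d^k\sin k\theta\pm d^{\,k+\alpha}b(\theta)
\]
satisfy $\pm(\calL-q)\phi_\pm>0$ in $\Omega_0$ and $\pm\phi_\pm\ge0$ on $\partial\Omega_0$. The maximum principle in small domains yields $c\,\phi_-\le\Psi_0\le C\phi_+$ near the corner. In particular $\calL\Psi_0=O(d^k)$.

The Dirichlet exponents of the sector are $k,2k,\dots$, and the curvature of the sides and the variation of the coefficients first contribute at order $k+1$. The standard corner expansion \cite{Kondratiev,Grisvard} therefore gives
\[
\Psi_0=a\,d^k\sin k\theta+\mathcal R,\qquad\mathcal R=O(d^{\,k+\alpha}),
\]
and $a>0$ by the lower barrier. Schauder estimates on dyadic annuli give $|\nabla^l\mathcal R|\le Cd^{\,k+\alpha-l}$ for $l\le2$, and $[\nabla^2\mathcal R]_{C^\alpha}\le Cd^{\,k-2}$ on each annulus. We extend $\mathcal R$ to each full annulus with the same bounds, and glue by a dyadic partition of unity. Away from the corners we use any $C^{2,\alpha}$ extension. After a cutoff, this produces $\widetilde\Psi$ and \eqref{eq:corner}.

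The function $h_0$ vanishes in $\Omega_0$ and equals $\calL\widetilde\Psi$ outside. On $\partial\Omega_0$ we have $\calL\widetilde\Psi=f(r,0)=0$. The bounds above thus imply
\[
|h_0|\,d/\Lambda\le Cd^{-1}\dist(\cdot,\Omega_0)^\alpha\le Cd^{\,\alpha-1},
\]
so that $h_0\in\calX$. The part of $N_\tau\setminus\Omega_0$ where $d\simeq2^{-l}$ has area $O(\tau4^{-l})$. Hence
\[
\|h_0\bfone_{N_\tau}\|_\calX^3\le C\tau^{3\alpha+1}\sum_{l\ge-C}2^{-l(3\alpha-1)}\le C\tau^{13/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:domain}
There is $\tau_0>0$ such that, for all small $\varphi\in\calY$, the set
\[
\Omega_\varphi=\{\widetilde\Psi+\varphi>0\}\cap N_{\tau_0}
\]
is a Jordan domain contained in $N_{C\|\varphi\|_\calY}$. Its boundary is a normal graph over $\partial\Omega_0$ of height at most $C\|\varphi\|_\calY\,d$. On this boundary $\widetilde\Psi+\varphi$ vanishes, and its gradient vanishes only at the points $x_i$. Furthermore, the map
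\[
\calJ(\varphi)=f(r,\widetilde\Psi+\varphi)\bfone_{\Omega_\varphi}\in\calX
\]
is strictly differentiable at $\varphi=0$. Its derivative is multiplication by $Z=\partial_tf(r,\Psi_0)\bfone_{\Omega_0}$.
\end{lemma}

\begin{proof}
Use Hopf's lemma on the smooth part of the boundary and \eqref{eq:corner} at the corners. If $\tau_0$ is small, the derivative of $\widetilde\Psi$ along the inward normal lines is at least $c\Lambda/d$ on $\{\dist(\cdot,\partial\Omega_0)\le\tau_0d\}$. In the rest of $\Omega_0$, we have $\widetilde\Psi\ge c\Lambda$. The geometric assertions follow from these two bounds and the definition of $\calY$.

We may write $\calJ(\varphi)=f(r,(\widetilde\Psi+\varphi)_+)\bfone_{N_{\tau_0}}$. Therefore
\[
\calJ(\varphi)-\calJ(\varphi')-Z(\varphi-\varphi')=\zeta\,(\varphi-\varphi'),
\]
where $\zeta$ is uniformly bounded and supported in $N_{\tau_0}$. As $\varphi,\varphi'\to0$, it tends to zero at every point outside the null set $\partial\Omega_0$. The $\calX$-norm of the right side is at most $\|\zeta d\|_{L^3}\|\varphi-\varphi'\|_\calY$, and dominated convergence completes the proof.
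\end{proof}

\subsection{Potentials with Prescribed Nulls}

\begin{lemma}\label{lem:jets}
For $g\in\calX$ and each $i$, there is a polynomial $P_i$ of degree at most $k_i$, whose coefficients are bounded linear functionals of $g$, such that $P_i(x_i)=\calG[g](x_i)$ and
\[
|\nabla(\calG[g]-P_i)|\le C\|g\|_\calX\,d^{\,k_i-2/3}\quad\text{near }x_i .
\]
Consequently, with $Sg=\calG[g]-\calG[g](x_1)$, the space $\calX_0=\{g\in\calX:Sg\in\calY\}$ is closed and of finite codimension in $\calX$, and $S:\calX_0\to\calY$ is bounded.
\end{lemma}

\begin{proof}
Since $g\in L^3$, we have $\|\calG[g]\|_{C^1(\overline U)}\le C\|g\|_\calX$. Write $k=k_i$, $d=|x-x_i|$ and $d'=|x'-x_i|$. By \eqref{eq:structure}, $|\nabla_x^lG|\le C|x-x'|^{-l}$ for $1\le l\le k+1$.

Subtract from $\nabla_xG(x,x')$ its Taylor polynomial of degree $k-1$ at $x=x_i$. The difference is bounded by
\[
Cd^k(d')^{-k-1}\quad\text{if }d'>2d,\qquad\quad C|x-x'|^{-1}+Cd^{\,k-1}(d')^{-k}\quad\text{if }d'\le2d .
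\]
After multiplication by $(d')^{k-1}$, these bounds have $L^{3/2}$-norm $O(d^{\,k-2/3})$ in $x'$. The Taylor coefficients, multiplied by $(d')^{k-1}$, are $O(1/d')$ and so belong to $L^{3/2}$. Since $\|(d')^{1-k}g\|_{L^3}\le C\|g\|_\calX$, H\"older's inequality gives the first assertion.

It follows that $g\in\calX_0$ if and only if each $P_i-\calG[g](x_1)$ is homogeneous of degree $k_i$ in $x-x_i$. These are finitely many bounded linear conditions, and under them $\|Sg\|_\calY\le C\|g\|_\calX$.
\end{proof}

\subsection{Compensation by Coils}

For $c\in\calC$, choose $\chi_c\in C_c^\infty(\calC)$ equal to one near $c$, and let
\[
e_c=\delta_c-\calL\big(\chi_cG(\cdot,c)\big)\in C_c^\infty(\calC).
\]
Then $\calG[e_c]=G(\cdot,c)$ outside $\calC$. Thus the smooth current $e_c$ acts on the plasma exactly as a coil at $c$ does.

\begin{proposition}\label{prop:compensate}
For every sufficiently small $h\in\calX$, there are $g\in\calX_0$ and a finite linear combination $e$ of the functions $e_c$ such that
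\begin{equation}\label{eq:compensate}
g=\calJ(Sg)-\calJ(0)+h+e,\qquad\|g\|_\calX\le C\|h\|_\calX .
\end{equation}
\end{proposition}

\begin{proof}
The image under $S$ of the unit ball of $\calX_0$ is precompact in $C(\overline U)$ and is bounded pointwise by $C\Lambda$. Hence $ZS:\calX_0\to\calX$ is compact. By Lemma~\ref{lem:jets}, the operator $g\mapsto g-ZSg$ from $\calX_0$ to $\calX$ has closed range of finite codimension.

Let $\phi\in\calX^*$ annihilate this range and all the functions $e_c$. We regard $\phi$ as a function on $U$ with $\phi\Lambda/d\in L^{3/2}$. Let $U'=U\setminus\{x_1,\dots,x_N\}$. If $\varphi\in C_c^\infty(U')$, then $g=\calL\varphi$ belongs to $\calX_0$ and $Sg=\varphi$. Therefore
\[
\calL\phi=Z\phi\quad\text{in }U',
\]
and $\phi\in H^2_{\rm loc}(U')$ by elliptic regularity. In $\calC$ we have $\calL\phi=0$, so $\phi(c)=\int\phi\,e_c\dd x=0$ for every $c\in\calC$. Since $Z$ is bounded and $U'$ is connected, Carleman's unique continuation theorem \cite{Carleman} gives $\phi=0$.

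Hence finitely many of the $e_c$ span a space $\mathcal E$ such that
\[
\calX_0\times\mathcal E\ni(g,e)\longmapsto g-\calJ(Sg)+\calJ(0)-e\in\calX
\]
has a surjective derivative at the origin. By Lemma~\ref{lem:domain}, this map is strictly differentiable there. The theorem of Graves \cite{Graves} states that such a map attains every small value $h$ at a point of norm at most $C\|h\|_\calX$.
\end{proof}

\section{Existence of Diverted Equilibria}\label{sec:main}

We deduce Theorems~\ref{thm:coils} and~\ref{thm:ring} from Theorem~\ref{thm:rescaled}, and Theorem~\ref{thm:shape} from Proposition~\ref{prop:compensate}.

\subsection{Prescribed Coils}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:coils}}]
Given a center $\hat x=(\hat r,\hat z)$, a length $\epsilon$ and an angle $\theta$, we write
\[
x=\hat x+\epsilon e^{i\theta}y,\qquad j(x)=I\epsilon^{-2}\omega(y).
\]
By \eqref{eq:structure}, the function $2\pi(\psi_c+\calG[j])/(I\hat r)$ equals \eqref{eq:u} up to an additive constant, with
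\begin{gather*}
A=\frac{\calA(x,x')}{\calA(\hat x,\hat x)},\qquad
R=(A-1)\log\frac1\epsilon+\frac{\calB(x,x')-\calB(\hat x,\hat x)}{\calA(\hat x,\hat x)},\qquad
v=\frac{2\pi}{I\hat r}\big(\psi_c(x)-\psi_c(\hat x)\big).
\end{gather*}
As the rescaled weight we take $w(r)/w(\hat r)$. If $\epsilon\to0$, the first three limits in (H1) hold. Since $\calA$ is symmetric and $\calA(x,x)=r/2\pi$, we also have
\begin{equation}\label{eq:gradA}
\nabla_yA=\frac{\epsilon\,e^{-i\theta}}{2\hat r}+O(\epsilon^2).
\end{equation}

A solution of \eqref{eq:solution} gives properties (i) and (ii) of Definition~\ref{def:diverted}, with profile \eqref{eq:power} and plasma current $I$. The current $j$ is Lipschitz, so $\psi\in C^2$. At the saddles provided by Lemma~\ref{lem:separatrix}, both $\nabla\psi$ and $\calL\psi$ vanish. The Hessian is thus trace-free and nonzero, and these points are X-points of order two. It remains to choose $\hat x$, $\epsilon$ and $\theta$ so that (H1)--(H3) hold.

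\medskip
\noindent\textit{(i) Vertical field.} It suffices to treat arbitrary sequences with $p\to\infty$ and $(p+1)I\to16\pi\kappa$. Take
\[
\hat x=x_0+\xi,\qquad\epsilon=\frac{8\hat r}{p+1},\qquad\theta=\pi .
\]
By \eqref{eq:gradA}, (H1) holds with $\bfa=(-1,0)$. Since $2\pi\epsilon/(I\hat r)\to1/\kappa$, (H2) holds with $m=1$ and
\[
v_\xi(y)=-\kappa^{-1}\nabla\psi_c(x_0+\xi)\cdot y .
\]
Then $\bfb(0,0)=0$, and $H=-\kappa^{-1}D^2\psi_c(x_0)$ is invertible. Theorem~\ref{thm:rescaled} gives the result.

\medskip
\noindent\textit{(ii) Field null.} As $\calL\psi_c=0$ and $\nabla\psi_c(x_0)=0$, the Hessian of $\psi_c$ at $x_0$ is trace-free. So there are $\theta$ and $\nu>0$ such that
\[
\psi_c(x_0+e^{i\theta}y)=\psi_c(x_0)+\frac\nu2\Re y^2+O(|y|^3).
\]
Take $\epsilon=(Ir_0/(2\pi\nu))^{1/2}$ and $\hat x=x_0+\epsilon e^{i\theta}\xi$, with $|\xi|\le1$. If $p\to\infty$ and $p^2I\to0$, then (H1)--(H3) hold with
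\[
m=2,\qquad\bfa=0,\qquad v_\xi(y)=\tfrac12\Re\big((y+\xi)^2-\xi^2\big),\qquad H=\operatorname{diag}(1,-1).
\]
Theorem~\ref{thm:rescaled} yields existence and the asserted convergence in this regime.

These limiting data do not depend on $\psi_c$, $x_0$ or $w$. Suppose that no absolute constant $p_0$ existed. Then for each $n$ there would be a triple $(\psi_c,x_0,w)$ and an exponent $p_n\ge n$ for which existence fails for arbitrarily small currents. Choose such a current $I_n$ so small that all the errors in (H1) and (H2) are below $1/n$. This sequence contradicts Theorem~\ref{thm:rescaled}.
\end{proof}

\subsection{Vortex Rings}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ring}}]
We use the scaling of part (i), with $x_0=(1,0)$, $\kappa=W$ and $(p+1)I=16\pi W$. The Hessian of $\psi_c$ is now degenerate in the $z$-direction. We therefore restrict $\xi$ to the real interval $[-\rho,\rho]$, and $\calK$ to its closed convex subset of functions which are even in $y_2$ and nonincreasing in $|y_2|$.

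Since $G$ decreases in $|z-z'|$, the function $u[\omega,\xi]$ inherits these two properties. Its saddle is unique and hence lies on the real axis. It follows that $\Psi(u)$ and $\calT(\omega,\xi)$ have both properties as well, and that $\bar y$ is real. Here $\bfb(y,\xi)=(\xi,0)$, so \eqref{eq:rho} and \eqref{eq:delta} hold for real $\xi$ with $H$ replaced by the identity. The proofs of Proposition~\ref{prop:fixed} and Theorem~\ref{thm:rescaled} apply without further change.

We obtain a diverted equilibrium whose current $j$ is even in $z$ and nonincreasing in $|z|$. By the construction in Lemma~\ref{lem:separatrix}, the domain $\Omega$ meets $\{z=0\}$ in an interval $(r_1,r_2)$, and $(r_1,0)$ is the X-point. For $z>0$, with $\bar x'=(r',-z')$,
\[
\partial_z\psi(x)=\int_{\{z'>0\}}\big(G(x,x')-G(x,\bar x')\big)\,\partial_{z'}j(x')\dd x'<0 .
\]
By Hopf's lemma, $\partial_z^2\psi<0$ on $\{z=0\}\setminus\overline\Omega$. In the variable $s=r^2/2$, the equation outside $\Omega$ reads $r^2\partial_s^2\psi+\partial_z^2\psi=0$. Thus $\psi(\cdot,0)$ is strictly convex in $s$ for $r<r_1$ and for $r>r_2$. Its derivative vanishes at $r_1$, and it tends to $-\infty$ as $r\to\infty$. Hence $\partial_r\psi<0$ on both intervals, and
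\[
\psi(r,0)>\psi_b\quad\text{for }r<r_1,\qquad\psi(r,0)<\psi_b\quad\text{for }r>r_2 .
\]
In particular, there is no stagnation point in $\Pi\setminus\overline\Omega$. A closed streamline in this set would therefore have to surround $\Omega$. It would meet both intervals, which is impossible because $\psi$ is constant along it.
\end{proof}

\subsection{Prescribed Shapes}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:shape}}]
Let $\tau>0$ be small. By \eqref{eq:collar} and $h_0\in\calX$, we can choose $\sigma>0$ so small that
\[
O=N_\tau\cup\bigcup_iB_\sigma(x_i)\qquad\text{satisfies}\qquad\|h_0\bfone_O\|_\calX\le C\tau^{13/12}.
\]
Put $h_1=h_0-h_0\bfone_O$ and $Q=N_{\tau/2}\cup\bigcup_i\overline{B_{\sigma/2}(x_i)}$. For small $\tau$ and $\sigma$, the compact set $Q$ has connected complement in $\Pi$. It is disjoint from $\overline\calC\cup\supp h_1$, and its interior contains $N_{\tau/4}$.

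We claim that $\calG[h_1]$ is a uniform limit on $Q$ of finite sums
\[
\psi'=\sum_lI_l'\,G(\cdot,c_l'),\qquad c_l'\in\calC .
\]
This is the usual duality proof of Runge's theorem. Suppose that a measure $\varpi$ on $Q$ annihilates all such sums. Then $\calG[\varpi]$ vanishes on $\calC$, and hence on $\Pi\setminus Q$ by analyticity. Therefore $\int\calG[h_1]\dd\varpi=\int\calG[\varpi]\,h_1\dd x=0$, which proves the claim.

Let $\chi$ be a cutoff function supported in the interior of $Q$ and equal to one near $N_{\tau/4}$. Define
\[
h'=\calL\big(\chi(\psi'-\calG[h_1])\big).
\]
This function is supported in $\supp\nabla\chi$, which avoids the corners. By the claim and interior elliptic estimates, we can choose $\psi'$ so that $\|h'\|_\calX\le\tau^{13/12}$. By construction,
\begin{equation}\label{eq:runge}
\calG[h_1+h']=\psi'\qquad\text{near }N_{\tau/4}.
\end{equation}

We apply Proposition~\ref{prop:compensate} to $h=h'-h_0\bfone_O$ and set $\varphi=Sg$. Then $\|\varphi\|_\calY\le C\tau^{13/12}$, with $C$ independent of $\tau$. For small $\tau$, Lemma~\ref{lem:domain} gives
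\[
\Omega:=\Omega_\varphi\subset N_{C\tau^{13/12}}\subset N_{\tau/4}.
\]
Adding $\calL\widetilde\Psi=\calJ(0)+h_0$ to \eqref{eq:compensate}, we obtain $\calL\widetilde\Psi+g=\calJ(\varphi)+h_1+h'+e$. We apply $\calG$, use \eqref{eq:runge}, and put $\psi_b=\calG[g](x_1)$. The result is
\[
\psi_b+\widetilde\Psi+\varphi=\calG[\calJ(\varphi)]+\psi'+\calG[e]\qquad\text{near }N_{\tau/4}.
\]
Outside $\calC$, the function $\psi'+\calG[e]$ coincides with the flux $\psi_c$ of finitely many coils in $\calC$. Thus $\psi=\psi_c+\calG[\calJ(\varphi)]$ satisfies $\psi-\psi_b=\widetilde\Psi+\varphi$ near $\overline\Omega\cup\overline{\Omega_0}$. This gives properties (i) and (ii) of Definition~\ref{def:diverted}. It also gives assertion (ii) of the theorem when $\tau$ is small.

By Lemma~\ref{lem:domain}, the critical points of $\psi$ on $\partial\Omega$ are the points $x_i$. By \eqref{eq:corner} and Lemma~\ref{lem:jets}, near $x_i$ the function $\psi-\psi_b$ is a homogeneous polynomial of degree $k_i$ in $x-x_i$, up to an error $o(d^{\,k_i})$. This polynomial is nonzero, because it is $O(\tau^{13/12})$-close to $\Im(a_i(x-x_i)^{k_i})$. It is harmonic, as one sees by rescaling $\calL\psi=O(d^{\,k_i})$ at $x_i$ and passing to the limit in distributions. Hence $x_i$ is an X-point of order $k_i$.
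\end{proof}

\end{document}
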